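\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand\EE{\mathbb E}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cV{\mathcal V}
\newcommand\cO{\mathcal O}

\title{Social mobility with a patient planner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dynastic insurance economy of Farhi and Werning, in which agents privately observe taste shocks and the planner is more patient than they are. A steady-state distribution of promised utility is known to exist under mild conditions, but whether it is unique and attracts every dynasty was left open. We show that this is false in general, and we find the exact condition under which it is guaranteed. Let $\beta<\hat\beta$ be the private and social discount factors, and let the shocks take finitely many values, with mean one and lower bound $\underline\theta$. Uniqueness and global stability hold for all utility functions and all such shock distributions if and only if $\beta/\hat\beta\le\underline\theta/(2-\underline\theta)$. Above this threshold, we construct smooth economies whose efficient allocation keeps dynasties in a continuum of permanent castes.
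\end{abstract}

\section{Introduction}
The theory of dynamic incentives describes how a planner (she) should insure an agent (he) whose needs she cannot observe. To obtain truthful reports, she must make the agent's future depend on what he asks for today. When the agent is a dynasty, this means that children inherit part of the luck of their parents. Mathematically, the utility promised to a dynasty becomes a Markov chain, whose transitions are determined by an optimization problem. The invariant distributions of this chain describe long-run inequality, and its ergodic properties describe social mobility.

The use of promised utility as a state variable goes back to \cite{SS} and \cite{TW}; see \cite{GTW} for a survey. With equal discount factors, efficiency typically leads to immiseration, as shown in \cite{TW} and \cite{AL}, and for persistent shocks in \cite{BKL}. The conclusion changes when the planner values future generations directly. Phelan \cite{Ph} studies a planner who weighs all generations equally. Farhi and Werning \cite{FW} allow any social discount factor above the private one, a specification that also arises from limited commitment in \cite{SY}. They prove that the marginal cost of the promise is mean reverting and that, under mild conditions, there is an invariant distribution with no mass at misery.

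Farhi and Werning also ask whether this distribution is unique and stable, so that the prospects of distant descendants do not depend on the position of their ancestors. They point out two possible routes. On a compact ergodic set, the theorem of Hopenhayn and Prescott \cite{HP} would apply if continuation promises were increasing in the current promise. Alternatively, the results of \cite{GHTT} would apply if the chain were irreducible. Neither hypothesis is established there and, to our knowledge, the question has remained open. Later refinements of the first route, such as \cite{KS} and the exact characterization in \cite{KMS}, still assume that the chain is monotone.

This paper answers the question in the setting of \cite{FW}, where the shocks take finitely many values. We call an economy \emph{mobile} if its invariant distribution is unique and attracts every initial promise. Let $\rho$ be the ratio of the private to the social discount factor, and normalize the mean shock to one. We obtain three results.
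\begin{enumerate}[label=\roman*)]
\item If the lowest shock $\theta_1$ satisfies $\rho\le\theta_1/(2-\theta_1)$, the economy is mobile for every utility function and every number of shocks. No monotonicity is needed, and convergence is geometric when the inequality is strict.
\item The threshold is exact. For every pair of discount factors and every lower bound on the shocks that violates it, there is a two-shock economy with smooth utility and a continuum of mutually singular invariant distributions. In particular, mobility can fail for every pair of discount factors.
\item Monotonicity fails even for logarithmic utility. With two shocks and constant relative risk aversion of at least one, it holds exactly when the probability of the low shock is at most $\theta_1$. In that case the economy is mobile for all discount factors.
\end{enumerate}

We use a Lagrange multiplier as the state, as in \cite{FW} and \cite{MM}. The first result rests on an $L^1$ estimate for the difference of two optimal menus, which allows for bunching. It is followed by a contraction-on-average argument of the kind surveyed in \cite{DF}. For the second, we prescribe the dynamics and then recover preferences that make them optimal, in the spirit of Boldrin and Montrucchio \cite{BM}. Random interval maps are known to admit several stationary laws \cite{AD,BOS}, and stationary laws carried by a lattice of points near a repelling fixed point appear in \cite{HK}. The difficulty here is to produce such dynamics from a concave incentive problem whose only free function is the utility of consumption, and to do so all the way down to the threshold.

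Section \ref{sec:model} presents the model and recalls its recursive formulation. Sections \ref{sec:mobile} and \ref{sec:caste} treat the two sides of the threshold, and Section \ref{sec:crra} considers constant relative risk aversion. The proofs of the three theorems are in the appendices.

\section{The dynastic insurance model}\label{sec:model}
We follow \cite{FW}. There is a continuum of dynasties, each with one member alive at every date $t\in\NN=\{0,1,\dots\}$. This member privately observes a taste shock $\vartheta_t$. The shocks are independent across dates and dynasties, and take the values $0<\theta_1<\dots<\theta_n$, $n\ge2$, with probabilities $p_i>0$. We normalize $\sum_ip_i\theta_i=1$, so that $\theta_1<1$. Preferences are specified as follows.
\begin{itemize}
\item The utility function $U:(0,\infty)\to\RR$ is increasing, strictly concave and continuously differentiable, with $U'(0+)=\infty$ and $U'(\infty)=0$. Zero consumption is allowed if $U$ is bounded below. We write $C:=U^{-1}$.
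\item The private and social discount factors satisfy $0<\beta<\hat\beta<1$. We write $\rho:=\beta/\hat\beta$.
\end{itemize}
An allocation assigns consumption $C(u_t)$ as a function of the reports made up to date $t$. It is incentive compatible if truthful reporting maximizes $\EE\sum_t\beta^t\vartheta_tu_t$, and it delivers the promise $v$ if this maximum equals $v$. The interior promises form the interval
$$\cV:=\Big(\frac{U(0+)}{1-\beta},\frac{U(\infty)}{1-\beta}\Big).$$

Given a distribution $\pi$ of initial promises and an endowment $e$, the planner maximizes the population average of $\EE\sum_t\hat\beta^t\vartheta_tu_t$. She chooses among the incentive compatible allocations that deliver the promises and whose average consumption is at most $e$ at every date. The distribution $\pi$ is a \emph{steady state} for $e$ if an optimal allocation reproduces it at every date.

To study steady states, one attaches the multiplier $\lambda\hat\beta^t$ to the resource constraint at date $t$. The constant $\lambda>0$ can be absorbed in the unit of consumption, so we take $\lambda=1$. This leads to
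\begin{equation}\label{eq:K}
K(v):=\sup\ \EE\sum_{t\ge0}\hat\beta^t\big(\vartheta_tu_t-C(u_t)\big),
\end{equation}
where the supremum is over the incentive compatible allocations that deliver $v$. A \emph{menu} is a pair $(u,w)=(u_i,w_i)_{i\le n}$, with $u_i$ in the domain of $C$ and $w_i\in\cV$. It is incentive compatible if $\theta_iu_i+\beta w_i\ge\theta_iu_j+\beta w_j$ for all $i,j$. We use the following results of \cite{FW}.
\begin{enumerate}[label=(P\arabic*)]
\item $K$ is finite, strictly concave and continuously differentiable on $\cV$. At the upper end of $\cV$, $K'$ tends to $-\infty$. At the lower end, it tends to $1$ if $U$ is unbounded below, and to $+\infty$ otherwise.
\item For every $v\in\cV$,
\begin{equation}\label{eq:bellman}
K(v)=\max\sum_ip_i\big[\theta_iu_i-C(u_i)+\hat\beta K(w_i)\big],
\end{equation}
where the maximum is over the incentive compatible menus such that $\sum_ip_i(\theta_iu_i+\beta w_i)=v$.
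\end{enumerate}
There is no loss in requiring $w_i\in\cV$, because $K$ has infinite slope at a finite lower end of $\cV$. The maximizer is unique by strict concavity. We denote its continuation promises by $g_i(v)$, and we consider the chain
$$v_{t+1}=g_i(v_t)\quad\text{when }\vartheta_t=\theta_i .$$
The economy is \emph{mobile} if this chain has an invariant distribution $\pi$ on $\cV$ such that the law of $v_t$ converges weakly to $\pi$ for every $v_0\in\cV$. In that case, $\pi$ is the only invariant distribution on $\cV$.

Let $\pi$ be an invariant distribution on whose support the optimal menus are bounded, and let $e(\pi)$ be its average consumption. Then $\pi$ is a steady state for $e(\pi)$. Indeed, by \eqref{eq:K}, every feasible allocation has welfare at most $\int K\,\mathrm d\pi+e(\pi)/(1-\hat\beta)$, and the optimal menus attain this bound.

It is convenient to describe a dynasty by its \emph{weight} $x:=1-K'(v)$. By (P1), this is an increasing homeomorphism from $\cV$ onto an interval $J$. We have $J=(0,\infty)$ if $U$ is unbounded below, and $J=\RR$ otherwise. The weights evolve according to the maps $f_i(x):=1-K'(g_i(v))$. The mean reversion found in \cite{FW} reads
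\begin{equation}\label{eq:mean}
\sum_ip_if_i(x)=1-\rho+\rho x,\qquad x\in J.
\end{equation}
Our results are stated in terms of the increasing function
$$T(\theta):=\frac{\theta}{2-\theta},\qquad\theta\in(0,1).$$

\section{The mobile regime}\label{sec:mobile}
Identity \eqref{eq:mean} shows that the expected difference between the weights of two dynasties shrinks by the factor $\rho$ in each period. It does not control the absolute difference, because a common shock may reverse their order. The next theorem limits the size of these reversals. Its proof is given in Appendix \ref{app:A}.

\begin{theorem}[Mobility]\label{thm:mobile}
Suppose that $\rho\le T(\theta_1)$. Then the following hold for every utility function $U$.
\begin{enumerate}
\item The economy is mobile.
\item If two dynasties with initial weights $x_0,\tilde x_0\in J$ receive the same shocks, then $x_t-\tilde x_t\to0$ almost surely, and
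$$\EE|x_t-\tilde x_t|\le\Big(\frac{\rho}{T(\theta_1)}\Big)^t|x_0-\tilde x_0| .$$
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}[label=\roman*)]
\item The condition involves neither the curvature of $U$ nor any feature of the shock distribution other than the ratio of its lowest value to its mean.
\item As in the question of \cite{FW}, mobility refers to a dynasty living under a constant shadow price of resources. We do not study aggregate transitions along which this price varies.
\end{enumerate}
\end{remark}

\section{The caste regime}\label{sec:caste}
We now turn to the other side of the threshold. A \emph{caste} is a set $S\subset\cV$ that carries an invariant distribution and satisfies $g_i(S)\subset S$ for every $i$. A dynasty born into a caste never leaves it, whatever its shocks. An economy with two disjoint castes is not mobile.

\subsection{Main result for the caste regime}
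\begin{theorem}[Castes]\label{thm:caste}
Let $\theta_1\in(0,1)$ satisfy $\beta<T(\theta_1)<\rho$. Consider two shocks, with
$$p_1=\frac{1+\rho}2,\qquad p_2=\frac{1-\rho}2,\qquad\theta_2=\theta_1+\frac{1-\theta_1}{p_2}.$$
There is a utility function $U\in C^\infty(0,\infty)$, with $U''<0$, such that the following hold.
\begin{enumerate}
\item There is a continuum of pairwise disjoint castes. Their union is bounded and contains an interval.
\item For some endowment $e$, the planner's problem has a continuum of steady states.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}[label=\roman*)]
\item The mechanism is the following. Suppose that the low shock preserves the difference between two nearby weights, while the high shock changes its sign. The expected difference is multiplied by $p_1-p_2=\rho$, as \eqref{eq:mean} requires, and yet the two dynasties come no closer. The two inequalities in the theorem are what make this behavior compatible with a concave $U$. The proof, in Appendix \ref{app:B}, turns this local picture into a recurrent chain.
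\item The utility function is constructed for the purpose, and the castes are finely interleaved. They cannot occupy separate intervals, since \eqref{eq:mean} forces the mean weight in each of them to equal one.
\end{enumerate}
\end{remark}

\subsection{The exact threshold}
\begin{corollary}\label{cor}
Fix $0<\beta<\hat\beta<1$ and $\underline\theta\in(0,1)$. Every economy with these discount factors and with $\theta_1\ge\underline\theta$ is mobile if and only if
$$\frac{\beta}{\hat\beta}\le\frac{\underline\theta}{2-\underline\theta}.$$
\end{corollary}
\begin{proof}
If $\rho\le T(\underline\theta)$, Theorem \ref{thm:mobile} applies because $T$ is increasing. Suppose that $T(\underline\theta)<\rho$. Since $\beta<\rho<1=T(1-)$, there is $\theta_1\in[\underline\theta,1)$ with $\beta<T(\theta_1)<\rho$, and Theorem \ref{thm:caste} applies.
\end{proof}

For example, let $\beta=0.9$ and $\hat\beta=0.975$. Mobility is guaranteed when no shock is more than four percent below the mean. It fails for a suitable utility function when the shock equals $0.95$ with probability $25/26$ and $2.25$ otherwise.

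\section{Constant relative risk aversion}\label{sec:crra}
Above the threshold, mobility depends on the utility function. For standard preferences and two shocks, we can say exactly when the monotone route is available. The proof is in Appendix \ref{app:C}.

\begin{theorem}\label{thm:crra}
Let $n=2$, and let $U$ have constant relative risk aversion of at least one. The following hold for all $0<\beta<\hat\beta<1$.
\begin{enumerate}
\item If $p_1\le\theta_1$, then $g_1$ and $g_2$ are strictly increasing and the economy is mobile.
\item If $p_1>\theta_1$, then $g_2$ fails to be nondecreasing.
\end{enumerate}
\end{theorem}

\begin{remark}
The second statement does not imply that mobility fails. We do not know whether every economy with constant relative risk aversion is mobile. Continuously distributed shocks are also outside the scope of this paper.
\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:mobile}}\label{app:A}
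We first derive a variational inequality for the difference of two optimal menus. We then test it twice to obtain an $L^1$ estimate, from which convergence follows.

\subsection{Optimal menus}
For $x\in J$, define
\begin{equation}\label{eq:L}
L_x(u,w):=\sum_ip_i\big[x\theta_iu_i-C(u_i)+\hat\beta K(w_i)-(1-x)\beta w_i\big].
\end{equation}
This is the objective in \eqref{eq:bellman} minus $1-x$ times the promise that the menu delivers. If $x=1-K'(v)$, then $v$ maximizes $v'\mapsto K(v')-(1-x)v'$. Hence the optimal menu at $v$ maximizes $L_x$ over all incentive compatible menus. For this menu, set
$$z_i:=C'(u_i),\qquad y_i:=\frac{f_i(x)-1+\rho}{\rho}.$$
Since $\hat\beta K'(w_i)=\beta(1-y_i)$, the derivative of $L_x$ in the direction $(a,b/\beta)$ is
\begin{equation}\label{eq:der}
\sum_ip_i\big[(x\theta_i-z_i)a_i+(x-y_i)b_i\big].
\end{equation}

\begin{lemma}\label{lem:menu}
The optimal menu satisfies $\sum_ip_iy_i=x$, which is \eqref{eq:mean}, and
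\begin{equation}\label{eq:bind}
u_i\le u_{i+1},\qquad\beta(w_i-w_{i+1})=\theta_i(u_{i+1}-u_i),\qquad i<n.
\end{equation}
Conversely, every menu satisfying \eqref{eq:bind} is incentive compatible.
\end{lemma}
\begin{proof}
By single crossing, incentive compatibility is equivalent to
$$\theta_i(u_{i+1}-u_i)\le\beta(w_i-w_{i+1})\le\theta_{i+1}(u_{i+1}-u_i),\qquad i<n.$$
This gives the converse, and shows that $u_i$ is nondecreasing and $w_i$ is nonincreasing in $i$. Adding a small constant of either sign to all the $w_i$ is feasible, so \eqref{eq:der} yields $\sum_ip_iy_i=x$.

Suppose that the left inequality is strict for some $i$. Then $w_i>w_{i+1}$, so $y_1\ge\dots\ge y_i>y_{i+1}\ge\dots\ge y_n$, and $\sum_{j\le i}p_j(y_j-x)>0$. Lowering $w_1,\dots,w_i$ by a small common amount is feasible and, by \eqref{eq:der}, increases $L_x$. This is a contradiction.
\end{proof}

\subsection{The $L^1$ estimate}
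Fix $x>\tilde x$ in $J$, with optimal menus $(u,w)$ and $(\tilde u,\tilde w)$. Write $\Delta x:=x-\tilde x$, and define $\Delta y_i$ and $\Delta z_i$ in the same way. Set
$$d_i:=u_i-\tilde u_i,\qquad e_i:=\beta(w_i-\tilde w_i).$$
By strict convexity of $C$ and strict concavity of $K$, $\Delta z_i$ has the sign of $d_i$ and $\Delta y_i$ has the sign of $e_i$. By \eqref{eq:bind},
\begin{equation}\label{eq:de}
e_i-e_{i+1}=\theta_i(d_{i+1}-d_i).
\end{equation}
We call $(a,b)\in\RR^n\times\RR^n$ a \emph{test pair} if
\begin{enumerate}[label=(T\arabic*)]
\item $b_i-b_{i+1}=\theta_i(a_{i+1}-a_i)$ for all $i<n$;
\item $a_id_i>0$ whenever $a_i\ne0$, and $(a_{i+1}-a_i)(d_{i+1}-d_i)>0$ whenever $a_{i+1}\ne a_i$.
\end{enumerate}
For a test pair and small $\tau>0$, both $(u,w)-\tau(a,b/\beta)$ and $(\tilde u,\tilde w)+\tau(a,b/\beta)$ are menus satisfying \eqref{eq:bind}. Indeed, by (T2), a utility level or an increment is lowered only when it strictly exceeds its counterpart in the other menu. Adding the two resulting optimality conditions from \eqref{eq:der}, we obtain
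\begin{equation}\label{eq:VI}
\sum_ip_i\big(a_i\Delta z_i+b_i\Delta y_i\big)\le\Delta x\sum_ip_i(\theta_ia_i+b_i).
\end{equation}

\begin{lemma}\label{lem:sign}
If $e_m<0$, then $d_m>0$.
\end{lemma}
\begin{proof}
Put $\theta_0:=0$. Condition (T1) says that the function equal to $a_l\theta+b_l$ on each interval $[\theta_{l-1},\theta_l]$ is continuous on $[0,\theta_n]$. By \eqref{eq:de}, the pair $(d,e)$ defines such a function, which we call $H$.

Suppose that $e_m<0$ and $d_m\le0$. Let $j\ge m$ be the largest index with $d_m,\dots,d_j\le0$, and let $i\le m$ be the smallest index with $e_i,\dots,e_m\le0$. We have $H(\theta_m)<0$. Moreover, $H$ is nonincreasing on $[\theta_m,\theta_j]$, and $H(\theta)/\theta$ is nondecreasing on $[\theta_{i-1},\theta_m]\setminus\{0\}$. Hence $H<0$ on $[\theta_{i-1},\theta_j]\setminus\{0\}$. We define a continuous piecewise affine function $\tilde H$, with coefficients $(a,b)$, by setting $\tilde H=H$ on $[\theta_{i-1},\theta_j]$ and extending it as follows.

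If $j<n$, then $d_{j+1}>0\ge d_j$ and $e_{j+1}=H(\theta_j)-\theta_jd_{j+1}<0$. Let $j'\ge j+1$ be the largest index with $d_{j+1}\le\dots\le d_{j'}$. By \eqref{eq:de}, $d_l>0>e_l$ for $j<l\le j'$. We take $\tilde H$ affine on $[\theta_j,\theta_{j'}]$ and zero on $[\theta_{j'},\theta_n]$. Then $a_l>0>b_l$ for $j<l\le j'$. The slopes of $\tilde H$ and $H$ both increase at $\theta_j$ and, if $j'<n$, both decrease at $\theta_{j'}$.

If $i>1$, then $e_{i-1}>0\ge e_i$ and $H(\theta_{i-1})<0$. Thus $d_{i-1}<0$ and $d_{i-1}<d_i$. Let $i'\le i-1$ be the smallest index with $d_{i'}\le\dots\le d_{i-1}$. By \eqref{eq:de}, $d_l<0<e_l$ for $i'\le l<i$. We take $\tilde H$ affine on $[\theta_{i'-1},\theta_{i-1}]$ and zero on $[0,\theta_{i'-1}]$. Then $a_l<0\le b_l$ for $i'\le l<i$. Since $b_{i-1}\ge0\ge b_i$, (T1) gives $a_{i-1}\le a_i$. If $i'>1$, the slopes of $\tilde H$ and $H$ both decrease at $\theta_{i'-1}$.

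Therefore $(a,b)$ is a test pair, and $a_l\Delta z_l\ge0$ and $b_l\Delta y_l\ge0$ for every $l$. The left side of \eqref{eq:VI} is nonnegative. The right side equals $\Delta x\sum_lp_l\tilde H(\theta_l)$, which is negative. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:L1}
We have $\sum_ip_i(\Delta y_i)^-<(1/\theta_1-1)\Delta x$. Consequently,
\begin{equation}\label{eq:L1}
\sum_ip_i(\Delta y_i)^+<\frac{\Delta x}{\theta_1},\qquad
\sum_ip_i|f_i(x)-f_i(\tilde x)|<\frac{\rho}{T(\theta_1)}\,\Delta x .
\end{equation}
\end{lemma}
\begin{proof}
Let $I:=\{i:e_i<0\}$. We may assume that $I$ is not empty. Set $\Pi_1:=1$. For $i\ge2$, set $\Pi_i:=\Pi_{i-1}\theta_i/\theta_{i-1}$ if $i\in I$, and $\Pi_i:=\Pi_{i-1}$ otherwise. Then $1\le\Pi_i\le\theta_i/\theta_1$. Define
$$(a_i,b_i):=\begin{cases}(\Pi_i/\theta_i,\,-1),&i\in I,\\(0,\,\Pi_i-1),&i\notin I.\end{cases}$$
We have $\theta_ia_i+b_i=\Pi_i-1=\theta_ia_{i+1}+b_{i+1}$, which gives (T1).

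By Lemma \ref{lem:sign}, $d_i>0$ whenever $a_i\ne0$. The sequence $a$ changes only when the index enters or leaves $I$. On entering, $a$ increases and $e$ decreases, so $d$ increases by \eqref{eq:de}. On leaving, all three movements are reversed. Hence (T2) holds.

For $i\in I$, we have $a_i\Delta z_i>0$ and $b_i\Delta y_i=(\Delta y_i)^-$. For $i\notin I$, we have $a_i=0$ and $b_i\Delta y_i\ge0$. Thus \eqref{eq:VI} gives
$$\sum_ip_i(\Delta y_i)^-<\Delta x\sum_ip_i(\Pi_i-1)\le\Big(\frac1{\theta_1}-1\Big)\Delta x .$$
Finally, \eqref{eq:L1} follows from $\sum_ip_i\Delta y_i=\Delta x$ and $2/\theta_1-1=1/T(\theta_1)$.
\end{proof}

\subsection{Convergence}
\begin{lemma}\label{lem:erg}
Suppose that $\sum_ip_i|f_i(x)-f_i(\tilde x)|<|x-\tilde x|$ for all distinct $x,\tilde x\in J$, and that $\sup_t\EE|x_t|<\infty$ for every $x_0\in J$. Then the economy is mobile, and $x_t-\tilde x_t\to0$ almost surely for any two dynasties that receive the same shocks.
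\end{lemma}
\begin{proof}
The maps $f_i$ are Lipschitz, so they extend to the closure $\bar J$. The continuous function
$$\Phi(x,\tilde x):=|x-\tilde x|-\sum_ip_i|f_i(x)-f_i(\tilde x)|$$
is nonnegative on $\bar J^2$. It is positive off the diagonal; for a pair $(x,0)$ with $0\notin J$, this follows from the triangle inequality through $x/2$. Hence $|x_t-\tilde x_t|$ is a nonnegative supermartingale, the moment bound extends to initial points in $\bar J$, and
$$\sum_t\EE\,\Phi(x_t,\tilde x_t)\le|x_0-\tilde x_0|.$$
The laws of $(x_t,\tilde x_t)$ are tight, and $\Phi$ has a positive minimum on every compact set that avoids the diagonal. Thus $|x_t-\tilde x_t|\to0$ in probability, and then almost surely by supermartingale convergence.

The chain on $\bar J$ is Feller and tight, so the Krylov--Bogolyubov theorem provides an invariant distribution $\pi$. Taking $\tilde x_0$ with law $\pi$ shows that the law of $x_t$ converges weakly to $\pi$. If $J=(0,\infty)$, then $f_i(J)\subset J$ for all $i$, while $f_i(0)>0$ for some $i$ by \eqref{eq:mean}. Invariance then forces $\pi(\{0\})=0$. In both cases $\pi(J)=1$, and the homeomorphism between $J$ and $\cV$ gives mobility.
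\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobile}]
Lemma \ref{lem:L1} gives the bound on $\EE|x_t-\tilde x_t|$ and the first hypothesis of Lemma \ref{lem:erg}. It remains to bound $\EE|x_t|$. By \eqref{eq:mean}, $\EE x_t=1+\rho^t(x_0-1)$, which suffices when $J=(0,\infty)$.

Let $J=\RR$. For $x\le0$, the constant menu with $u_i=U(0+)$ and $y_i=x$ maximizes every term of \eqref{eq:L}, so it is optimal. For $x>0$, \eqref{eq:L1} with $\tilde x=0$ therefore gives $\sum_ip_iy_i^+\le x/\theta_1$. Combining the two cases,
$$\EE x_{t+1}^+\le1-\rho+\frac{\rho}{\theta_1}\,\EE x_t^+ .$$
Since $\rho\le T(\theta_1)<\theta_1$, the sequence $\EE x_t^+$ is bounded. So is $\EE|x_t|=2\EE x_t^+-\EE x_t$.
\end{proof}

\section{Proof of Theorem \ref{thm:caste}}\label{app:B}
The construction has three steps. We first find promises for a reference chain, which climbs a ladder after a low shock and falls to its bottom after a high shock. Next, we show that every small perturbation of this chain with suitable slopes is optimal for some utility function. Finally, we choose a perturbation that has a conserved quantity.

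Throughout, we use the constants
$$r:=\frac{\rho}{p_1},\qquad\kappa:=\frac{\beta}{\theta_1},\qquad D:=\theta_2-\theta_1,\qquad\chi:=\frac{\rho D}{\theta_1},\qquad R:=\frac{\chi}{r}.$$
We have $r,\kappa\in(0,1)$ and $1-r=p_2/p_1$. Moreover, $\chi=2\rho(1-\theta_1)/((1-\rho)\theta_1)$, so $\rho>T(\theta_1)$ is equivalent to $\chi>1$. In particular, $R>\chi>1$.

\subsection{The reference chain}
For $\ell>\ell_0:=1-1/R$ and $k\in\NN\cup\{\infty\}$, with $r^\infty:=0$, set
$$\hat t_k:=-r^k,\qquad\check t_k:=-\ell-\frac{r^k}{R}.$$
Both families increase with $k$, and $\check t_k<\hat t_k$. Up to an affine change of variable, they will be the marginal costs of the two types at the $k$-th rung of the ladder.

\begin{lemma}\label{lem:ladder}
There exist $\ell>\ell_0$, $A>0$ and real numbers $(v_k)_{k\in\NN\cup\{\infty\}}$, with $v_0=0$ and $v_k=v_\infty-Ar^k$ for all large $k$, such that the points $\hat t_k,\check t_k$, $k\in\NN\cup\{\infty\}$, are pairwise distinct and the map
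$$\hat t_k\mapsto v_k,\qquad\check t_k\mapsto v_k-\kappa v_{k+1}$$
is strictly increasing.
\end{lemma}
\begin{proof}
\emph{Step 1: shooting.} Fix an increasing piecewise affine homeomorphism $\phi$ of $[0,1]$ with $\phi(1/R)>1-\kappa$. For $\ell\in(\ell_0,1]$ and a sequence with $v_0=0$, define $G$ on $[\check t_0,0)$ as follows. On $[\check t_0,\hat t_0]$, it increases affinely from $-1$ to $0$. For $j\in\NN$ and $s\in[0,1]$,
$$G\big(\hat t_j+s(\hat t_{j+1}-\hat t_j)\big):=v_j+\phi(s)(v_{j+1}-v_j).$$
Since $\check t_k<\hat t_k$, the value $G(\check t_k)$ involves only $v_0,\dots,v_k$. Hence the recursion
\begin{equation}\label{eq:shoot}
\kappa v_{k+1}=v_k-G(\check t_k)
\end{equation}
defines each $v_k$ as a continuous function of $\ell$, with $v_1=1/\kappa$. Put $d_k:=v_{k+1}-v_k$ and $q_k:=G(\check t_{k+1})-G(\check t_k)$, so that
\begin{equation}\label{eq:inc}
\kappa d_{k+1}=d_k-q_k .
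\end{equation}
Fix $m$ with $r^m\le\ell_0$. Then $\check t_\infty<\hat t_m$, so $|G(\check t_k)|\le\max\{1,|v_1|,\dots,|v_m|\}$ for all $k$. It follows that
$$F(\ell):=\lim_{k\to\infty}\kappa^kd_k=d_0-\sum_{k\ge0}\kappa^kq_k$$
exists and is continuous in $\ell$.

Let $\mathcal N$ be the set of $\ell\in(\ell_0,1]$ for which some $d_k$ is negative. It is relatively open. As $\ell\downarrow\ell_0$, the point $\check t_1$ tends to $\hat t_0+(\hat t_1-\hat t_0)/R$, and so
$$\kappa d_1=\frac1\kappa-1-G(\check t_1)\longrightarrow\frac{1-\kappa-\phi(1/R)}{\kappa}<0 .$$
Thus $\mathcal N$ is not empty. For $\ell=1$, we have $\check t_k\le\hat t_0$ and $G(\check t_k)\le0$ for all $k$. Then \eqref{eq:shoot} gives $v_{k+1}\ge v_k/\kappa$, so $1\notin\mathcal N$. Consequently, $\ell^*:=\sup\mathcal N$ does not belong to $\mathcal N$.

At $\ell^*$, every $d_k$ is positive. Indeed, if $d_k$ were the first to vanish, $G$ would be strictly increasing up to $\hat t_k$ and constant on $[\hat t_k,\hat t_{k+1}]$. We would have $q_k>0$, and $d_{k+1}<0$ by \eqref{eq:inc}.

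In particular, $F(\ell^*)\ge0$. Suppose that $F(\ell^*)>0$. For $\ell$ near $\ell^*$, the numbers $d_0,\dots,d_{m-1}$ and $F(\ell)$ are then positive. Hence every $q_k$ is positive, and $\kappa^kd_k$ decreases to $F(\ell)>0$. No such $\ell$ lies in $\mathcal N$, contrary to the definition of $\ell^*$. Therefore $F(\ell^*)=0$, and \eqref{eq:inc} gives $d_k=\sum_{i\ge0}\kappa^iq_{k+i}$.

The function $G$ is affine with positive slope on a left neighborhood of $\check t_\infty$. So, for large $k$, both $q_k$ and $d_k$ are positive constant multiples of $r^k$. This gives $v_k=v_\infty-Ar^k$ for large $k$. Setting $G(0):=v_\infty$, we have a strictly increasing function with $G(\hat t_k)=v_k$ and $G(\check t_k)=v_k-\kappa v_{k+1}$ for all $k\in\NN\cup\{\infty\}$.

\smallskip
\emph{Step 2: separating the points.} Call $(k,j)$ a tie if $\check t_k=\hat t_j$. A tie has $j<m$ and $j<k\le\infty$. There are finitely many ties, and each $k$ occurs as the first index of at most one. We choose an eventually constant sequence $(s_k)$, with $s_0=0$, such that
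$$s_k-\kappa s_{k+1}-s_j=-1\qquad\text{for every tie }(k,j).$$
This is possible because a tie with finite $k$ only determines $s_{k+1}$ from earlier terms. A tie with $k=\infty$ only determines the eventual value $s_\infty$, which we impose beyond all the finite indices involved.

Replace $\ell^*$ by $\ell^*+\tau$ and $v_k$ by $v_k+\tau s_k$, with $\tau>0$ small. The sequences $v_k$ and $v_k-\kappa v_{k+1}$ remain strictly increasing, since only finitely many of their increments change. Each tie turns into the two inequalities $\check t_k<\hat t_j$ and $v_k-\kappa v_{k+1}<v_j$.

The interlacing of the two families is determined by finitely many comparisons. Namely, each $\hat t_j$ with $j\le m$ is compared with $\check t_\infty$ and, if $\hat t_j<\check t_\infty$, with the consecutive points satisfying $\check t_k\le\hat t_j<\check t_{k+1}$. The comparisons that are not ties are strict, both for the points and for their values. They therefore persist for small $\tau$.
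\end{proof}

\subsection{Recovering the utility function}
Take $\ell$ and $(v_k)$ from Lemma \ref{lem:ladder}. Since $\ell>1-1/R>1-1/\chi$, there is $h\in(0,1)$ with
$$\ell=\frac{1+h}{2h}-\frac1\chi .$$
Multiplying $(v_k)$ by a positive constant, we may assume that $A=2h$. The rungs of the ladder are the positive numbers
$$\xi_k:=1+h-2hr^k,\qquad k\in\NN\cup\{\infty\}.$$
For a smooth function $\varphi:\RR\to\RR$, we introduce the candidate maps
\begin{equation}\label{eq:cand}
f_1(x):=\xi_\infty+r(x-\xi_\infty)+(1-r)\varphi(x),\qquad f_2(x):=\xi_0-\varphi(x).
\end{equation}
They satisfy \eqref{eq:mean}, because $p_1(1-r)=p_2$ and $p_2(\xi_0+\xi_\infty)=1-\rho$. When $\varphi=0$, we have $f_1(\xi_k)=\xi_{k+1}$ and $f_2(\xi_k)=\xi_0$.

\begin{lemma}\label{lem:real}
There exist $\epsilon>0$, $\delta>0$, $\eta_0>0$ and a compact set $\cO\subset(0,\infty)$, containing $[\xi_k-\delta,\xi_k+\delta]$ for every $k$, with the following property. Let $\varphi$ be smooth, with
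\begin{equation}\label{eq:adm}
|\varphi|\le\eta_0,\qquad-\epsilon\le\varphi'\le1+\epsilon .
\end{equation}
Then there is a smooth utility function, with $U''<0$, whose optimal weight dynamics coincide with \eqref{eq:cand} on $\cO$. The set $\cO$ is invariant under these dynamics, and the optimal menus are bounded on it.
\end{lemma}
\begin{proof}
\emph{Step 1: candidate menus.} Choose $k_0\ge1$ so large that $v_k=v_\infty-2hr^k$ for $k\ge k_0$, that $[\check t_{k_0},\check t_\infty]$ contains no $\hat t_j$, and that $\hat t_{k_0}>\check t_\infty$. For small $\delta\ge0$, let
$$O_k:=[\xi_k-\delta,\xi_k+\delta]\quad(k<k_0),\qquad O_{k_0}:=[\xi_{k_0}-\delta,\xi_\infty+\delta],$$
and let $\cO\subset(0,\infty)$ be the union of these disjoint intervals. Define
$$V(x):=v_k+x-\xi_k,\qquad x\in O_k .$$
For small $\delta$, the function $V$ is strictly increasing on $\cO$. It satisfies $V(\xi_k)=v_k$ for every $k\in\NN\cup\{\infty\}$. If $|\varphi|\le\delta$, then
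$$f_1(O_k)\subset O_{\min\{k+1,k_0\}},\qquad f_2(\cO)\subset O_0 .$$
Hence $\cO$ is invariant, and $f_1>f_2$ on $\cO$. We define the following functions on $\cO$:
\begin{align*}
w_i&:=V\circ f_i,&u_2&:=V-\beta w_2,&u_1&:=u_2-\kappa(w_1-w_2),\\
y_i&:=(f_i-1+\rho)/\rho,&z_1&:=\theta_1y_1,&z_2&:=Dx+\theta_1y_2 .
\end{align*}
Then $u_1<u_2$ and $\theta_1u_1+\beta w_1=\theta_1u_2+\beta w_2$. The menu $(u(x),w(x))$ therefore satisfies \eqref{eq:bind}, and it delivers the promise $u_2+\beta w_2=V(x)$. Since $y_1>y_2$ and $p_1y_1+p_2y_2=x$, we also have
$$\mu:=p_1(y_1-x)=p_2(x-y_2)>0,\qquad z_1>0 .$$

\emph{Step 2: the cost function.} We look for $C$ such that $C'(u_i)=z_i$ on $\cO$. Writing $\sigma:=\varphi'(x)$, we compute
\begin{align*}
z_1'&=\frac{\theta_1}{\rho}\big(r+(1-r)\sigma\big),&u_1'&=1+\beta\sigma-\kappa\big(r+(2-r)\sigma\big),\\
z_2'&=\frac{\theta_1}{\rho}(\chi-\sigma),&u_2'&=1+\beta\sigma .
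\end{align*}
These four expressions are affine in $\sigma$ and positive at $\sigma=0$. They are also positive at $\sigma=1$, because $\chi>1$ and
$$1+\beta-2\kappa=1-\frac{\beta}{T(\theta_1)}>0 .$$
We fix $\epsilon>0$ such that they are positive for all $\sigma\in[-\epsilon,1+\epsilon]$. Under \eqref{eq:adm}, each of the finitely many arcs
$$\Lambda_{i,k}:=\{(z_i(x),u_i(x)):x\in O_k\},\qquad i\in\{1,2\},\quad0\le k\le k_0,$$
is then the graph of a smooth function with positive derivative.

Consider first $\varphi=0$ and $\delta=0$. With $Z:=D(1+h)+\theta_1(1-h/\rho)$, substitution gives
\begin{align*}
z_1(\xi_k)&=Z+2hD\,\check t_k,&u_1(\xi_k)&=v_k-\kappa v_{k+1},\\
z_2(\xi_k)&=Z+2hD\,\hat t_k,&u_2(\xi_k)&=v_k .
\end{align*}
In this case, the arcs are points or increasing segments, and their projections on the $z$-axis are disjoint by the choice of $k_0$. By Lemma \ref{lem:ladder}, of any two arcs, one lies strictly below and strictly to the left of the other. These are finitely many strict inequalities. They persist if we fix $\delta>0$ small, and then $\eta_0\in(0,\delta]$ small. As $u_2>u_1$, this ordering also gives $z_2>z_1>0$.

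We can therefore join the arcs into the graph of a smooth function $Q:(0,\infty)\to\RR$, with $Q'>0$, such that $Q(z)-\log z$ is constant near $0$ and constant near $\infty$. Define $C:\RR\to(0,\infty)$ by
$$C(Q(z)):=\int_0^zsQ'(s)\,\mathrm ds .$$
Then $C'(Q(z))=z$. Hence $U:=C^{-1}$ is smooth, has $U''<0$, and satisfies the assumptions of Section \ref{sec:model}. For this utility function, $\cV=\RR$ and $J=(0,\infty)$.

\smallskip
\emph{Step 3: verification.} Iterating the candidate menus from $x\in\cO$ gives a bounded allocation. By the one-step deviation principle, it is incentive compatible and delivers $V(x)$. Its value $W(x)$ in \eqref{eq:K} is bounded on $\cO$ and satisfies $W\le K\circ V$. Let
$$K^*(x):=\sup_v\{K(v)-(1-x)v\},\qquad\Gamma(x):=K^*(x)-W(x)+(1-x)V(x).$$
By (P1), the convex function $K^*$ is finite on $(0,\infty)$, hence bounded on $\cO$. So $\Gamma$ is bounded and nonnegative on $\cO$.

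Fix $x\in\cO$, and let $(\tilde u,\tilde w)$ be any incentive compatible menu. The definitions of $\mu$, $y_i$ and $z_i$ give
\begin{align*}
L_x(\tilde u,\tilde w)&\le L_x(\tilde u,\tilde w)+\mu\big[\theta_1(\tilde u_1-\tilde u_2)+\beta(\tilde w_1-\tilde w_2)\big]\\
&=\sum_ip_i\Big[z_i\tilde u_i-C(\tilde u_i)+\hat\beta\big(K(\tilde w_i)-(1-f_i)\tilde w_i\big)\Big]\\
&\le\sum_ip_i\big[z_iu_i-C(u_i)+\hat\beta K^*(f_i)\big],
\end{align*}
where the last step uses $C'(u_i)=z_i$. By (P2), the supremum of the left side is $K^*(x)$. For the candidate menu, the bracket multiplying $\mu$ vanishes. The same identity, with $W(f_i)$ in place of $K(w_i)$, then yields
$$W(x)-(1-x)V(x)=\sum_ip_i\Big[z_iu_i-C(u_i)+\hat\beta\big(W(f_i)-(1-f_i)V(f_i)\big)\Big].$$
Subtracting, we find $\Gamma(x)\le\hat\beta\sum_ip_i\Gamma(f_i(x))$. Since $\Gamma$ is bounded and $\hat\beta<1$, it vanishes on $\cO$.

It follows that $W=K\circ V$, and that $V(x)$ attains the supremum defining $K^*(x)$. Thus $x=1-K'(V(x))$, and the candidate menu attains the maximum in \eqref{eq:bellman} at $V(x)$. By uniqueness of the maximizer, $g_i(V(x))=V(f_i(x))$, as required.
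\end{proof}

\subsection{Construction of the castes}
We now choose $\varphi$. Let $\epsilon,\delta,\eta_0$ be as in Lemma \ref{lem:real}, and set $\gamma:=1+\epsilon/2$. For an integer $M$, put $m_k:=0$ if $k\le M$, and $m_k:=k^2$ if $k>M$. We fix $M$ so large that
\begin{equation}\label{eq:M}
\sum_{k\ge0}p_2p_1^km_k<1,\qquad(1+\epsilon)\gamma^{-m_k}\le r^k\quad\text{for all }k>M .
\end{equation}
Define
$$\alpha_k:=(1-r)\sum_{j<k}\gamma^{-m_j}r^{-j-1}.$$
This sequence increases to a finite limit $\alpha_\infty$, and $\alpha_k=r^{-k}-1$ for $k\le M$. Choose $\zeta>0$ such that
$$\zeta\alpha_\infty\le\frac12,\qquad2\zeta\sup_k\gamma^{-m_k}r^{-k}\le\epsilon .$$
For $\bar\omega\in(1,\gamma)$ close enough to $1$, there is an odd smooth function $\psi$, supported in some interval $[-B,B]$, such that $-\zeta\le\psi'\le1+\epsilon$ and
\begin{equation}\label{eq:psi}
\psi(s)=\gamma s\quad\text{on }[0,\bar\omega/\gamma],\qquad\psi(s)=s\quad\text{on }[1,\bar\omega].
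\end{equation}
Indeed, the average slope required on $[\bar\omega/\gamma,1]$ is $-(\bar\omega-1)/(1-\bar\omega/\gamma)$, which tends to $0$ as $\bar\omega\downarrow1$. Beyond $\bar\omega$, the function can return to zero as slowly as we wish.

For $\eta>0$, set
$$X_k(s):=\xi_k+\eta r^k\big(s+\alpha_k\psi(s)\big),\qquad\varphi:=\eta\sum_{k\ge0}\gamma^{-m_k}\,\psi\circ X_k^{-1}.$$
Since $1+\alpha_k\psi'\ge1/2$, each $X_k$ is a diffeomorphism of $\RR$. It maps $[-B,B]$ onto $I_k:=[\xi_k-\eta Br^k,\xi_k+\eta Br^k]$. We fix $\eta$ such that $\eta B<\min\{h(1-r),\delta\}$ and $\eta\sup|\psi|\le\eta_0$. The intervals $I_k$ are then pairwise disjoint and contained in $\cO$, and $|\varphi|\le\eta_0$.

The $k$-th term of $\varphi$ is supported in $I_k$. For each fixed $j$, its derivative of order $j$ is $O(\gamma^{-m_k}r^{-jk})$, uniformly in space. The series therefore converges together with all its derivatives, and $\varphi$ is smooth. Its derivative vanishes outside $\bigcup_kI_k$, and
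$$\varphi'(X_k(s))=\frac{\gamma^{-m_k}r^{-k}\psi'(s)}{1+\alpha_k\psi'(s)},\qquad|s|\le B .$$
We distinguish three cases.
\begin{enumerate}[label=\roman*)]
\item If $\psi'(s)<0$, this quotient lies in $[-\epsilon,0]$, by the choice of $\zeta$.
\item If $\psi'(s)\ge0$ and $k>M$, it lies in $[0,1]$, by \eqref{eq:M}.
\item If $\psi'(s)\ge0$ and $k\le M$, it equals $\psi'(s)/\big(r^k+(1-r^k)\psi'(s)\big)$, which lies between $0$ and $\max\{1,\psi'(s)\}\le1+\epsilon$.
\end{enumerate}
Thus $\varphi$ satisfies \eqref{eq:adm}, and we let $U$ be the utility function given by Lemma \ref{lem:real}.

\begin{proof}[Proof of Theorem \ref{thm:caste}]
By \eqref{eq:cand} and the definition of $\alpha_k$, the optimal dynamics satisfy
$$f_1(X_k(s))=X_{k+1}(s),\qquad f_2(X_k(s))=X_0\big(-\gamma^{-m_k}\psi(s)\big),\qquad|s|\le B .$$
For $\omega\in[1,\bar\omega]$, define
$$\mathcal X_\omega:=\{X_k(\pm\omega\gamma^{-\nu}):k,\nu\in\NN\}.$$
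These sets are pairwise disjoint, since the intervals $I_k$ are disjoint and $\bar\omega<\gamma$. By \eqref{eq:psi}, $\psi(\pm\omega\gamma^{-\nu})=\pm\omega\gamma^{-(\nu-1)^+}$. Hence each $\mathcal X_\omega$ is invariant, and the labels $(k,\pm,\nu)$ move according to
\begin{equation}\label{eq:labels}
(k,\pm,\nu)\longmapsto\begin{cases}(k+1,\pm,\nu)&\text{with probability }p_1,\\
\big(0,\mp,(\nu-1)^++m_k\big)&\text{with probability }p_2 .\end{cases}
\end{equation}

The last coordinate behaves like the length of a queue, and we use the construction of Loynes \cite{Lo}. Let $N,N_0,N_1,\dots$ be independent, each equal to $k$ with probability $p_2p_1^k$. Set
$$\nu^*:=\sup_{j\ge0}\big(m_{N_0}+\dots+m_{N_j}-j\big).$$
By \eqref{eq:M}, $\EE m_N<1$. So $\nu^*$ is almost surely a finite nonnegative integer, by the law of large numbers. The variable $(\nu^*-1)^++m_N$ is given by the same formula applied to the sequence $N,N_0,N_1,\dots$, and thus has the law of $\nu^*$. Let $S$ be an independent fair sign. The law of $(N,S,\nu^*)$ is invariant under \eqref{eq:labels}. Consequently, the law of $X_N(S\omega\gamma^{-\nu^*})$ is an invariant distribution carried by $\mathcal X_\omega$.

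Returning from weights to promises, the sets $V(\mathcal X_\omega)$, $\omega\in[1,\bar\omega]$, are pairwise disjoint castes. Their union lies in the compact set $V(\cO)$ and contains the interval $V(X_0([1,\bar\omega]))$. This proves the first statement.

For the second, take the invariant distributions $\pi^1,\pi^2,\pi^3$ of three distinct castes, ordered so that $e(\pi^1)\le e(\pi^2)\le e(\pi^3)$. Some mixture $\pi'$ of $\pi^1$ and $\pi^3$ has $e(\pi')=e(\pi^2)$, and it is singular with respect to $\pi^2$. All mixtures of $\pi'$ and $\pi^2$ are invariant and have the same average consumption. As shown in Section \ref{sec:model}, they are all steady states for the endowment $e(\pi^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:crra}}\label{app:C}
We use the notation of Appendix \ref{app:A}. Here $U$ is unbounded below, so $J=(0,\infty)$ and the domain of $C$ is open. Moreover, $C'$ is convex, being an exponential or a negative power of a positive affine function.

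Adding a small constant of either sign to $u_1$ and $u_2$ is feasible, so \eqref{eq:der} gives $p_1z_1+p_2z_2=x$. Consider the direction $a=(-1,0)$, $b=(\theta_1,0)$. It is feasible, and the derivative along it is $p_1(z_1-\theta_1y_1)$. If $u_1=u_2$, then $w_1=w_2$ and $z_1=y_1=x$, so this derivative is positive, which is impossible. Hence $u_1<u_2$, and the opposite direction is feasible too. Together with Lemma \ref{lem:menu}, we obtain
\begin{equation}\label{eq:foc}
\begin{gathered}
z_1=\theta_1y_1,\qquad p_1z_1+p_2z_2=p_1y_1+p_2y_2=x,\\
\theta_1(u_2-u_1)=\beta(w_1-w_2)>0 .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm:crra}.1}
Let $x>\tilde x$. Suppose that $\Delta y_1\le0$. Then \eqref{eq:foc} gives $\Delta z_1\le0$, $\Delta y_2>0$ and $\Delta z_2>0$. Thus $d_1,e_1\le0<d_2,e_2$, which contradicts \eqref{eq:de}.

Suppose next that $\Delta y_2\le0$. Then $\Delta y_1\ge\Delta x/p_1$. Since $p_1\le\theta_1$, we obtain $\Delta z_1\ge\Delta x$, and hence $\Delta z_2\le\Delta z_1$. On the other hand, $e_1>0\ge e_2$, so \eqref{eq:de} gives $d_2>d_1>0$. As $\tilde u_2>\tilde u_1$ and $C'$ is convex and strictly increasing, it follows that $\Delta z_2>\Delta z_1$. This is again a contradiction.

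Both maps are therefore strictly increasing, and \eqref{eq:mean} gives
$$\sum_ip_i|f_i(x)-f_i(\tilde x)|=\rho|x-\tilde x| .$$
Since $\EE|x_t|=\EE x_t$ is bounded, Lemma \ref{lem:erg} shows that the economy is mobile.\qed

\subsection{Proof of Theorem \ref{thm:crra}.2}
Let $x\downarrow0$. By \eqref{eq:foc}, $0<z_1<x<z_2<x/p_2$, so $y_1$ and $y_2$ tend to $0$. Thus $f_1(x)$ and $f_2(x)$ both tend to $1-\rho$, which lies in $J$. It follows that $w_1-w_2\to0$, and hence $u_2-u_1\to0$.

Let $Q$ be the inverse of $C'$, and let $\varsigma\ge1$ be the coefficient of relative risk aversion. Then $zQ'(z)$ is a positive constant times $z^{(1-\varsigma)/\varsigma}$, so it is bounded away from zero near $z=0$. Therefore $Q(z_2)-Q(z_1)\to0$ implies $z_2/z_1\to1$, and so $z_1/x\to1$. By \eqref{eq:foc},
$$\frac{y_2}{x}\longrightarrow\frac{1}{p_2}\Big(1-\frac{p_1}{\theta_1}\Big)<0 .$$
Hence $f_2(x)<1-\rho=f_2(0+)$ for all small $x>0$. Neither $f_2$ nor $g_2$ is nondecreasing.\qed

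\end{document}
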